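\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\A{\mathbb{A}}
\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cS{\mathcal{S}}
\def\ba{\boldsymbol{a}}\def\bb{\boldsymbol{b}}\def\bc{\boldsymbol{c}}\def\be{\boldsymbol{e}}
\def\bj{\boldsymbol{j}}\def\bk{\boldsymbol{k}}\def\bmm{\boldsymbol{m}}\def\bp{\boldsymbol{p}}
\def\bv{\boldsymbol{v}}\def\by{\boldsymbol{y}}\def\bz{\boldsymbol{z}}
\def\0{\boldsymbol{0}}\def\1{\boldsymbol{1}}
\def\ri{\mathrm{i}}\def\rRe{\mathrm{Re}\,}\def\vG{\varGamma}\def\ve{\varepsilon}
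\def\cf{\mathop{\mbox{\Large\bf K}}}
\def\pf{\noindent{\it Proof}. }\def\epf{\hfill$\Box$\par\medskip}

\title{\bf Whipple's Symmetry and Continued Fractions\\ for $\boldsymbol{{}_3F_2(1)}$ in All Directions\thanks{MSC: Primary 33C20; Secondary 30B70, 41A60. Keywords: hypergeometric series; continued fraction; contiguous relation; recessive solution.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every nonzero vector in $\Z^5$ gives a continued fraction through the contiguous relations of ${}_3F_2(1)$. We determine exactly which of these fractions converge exponentially fast. For each one that does, we identify the limit and show that the truncation error has a complete asymptotic expansion with an explicit leading term. Ebisu and Iwasaki found the leading term in part of a cone lying in one hyperplane. We use Whipple's symmetry to reduce all directions to three types, and we need no asymptotic analysis of a dominant hypergeometric series.
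\end{abstract}

\section{Introduction}\label{sec:intro}

Gauss's continued fraction comes from iterating a three-term contiguous relation for ${}_2F_1$, and its behavior depends on which solution of the resulting recurrence is recessive. Gil, Segura and Temme \cite{GST} identified the recessive solutions for shifts of the parameters by $0,\pm1$. Iwasaki \cite{Iwasaki} found the leading term of the truncation error of Gauss's fraction. The series ${}_3F_2(1)$ also has three-term relations \cite{Bailey2,Wilson}, and Ebisu and Iwasaki \cite{EI1} proved their existence and uniqueness for arbitrary integer shifts. For $\ba=(a_0,a_1,a_2;b_1,b_2)$ put
\[
f(\ba):=\frac{\vG(a_0)\vG(a_1)\vG(a_2)}{\vG(b_1)\vG(b_2)}\,{}_3F_2(\ba),\qquad
s(\ba):=b_1+b_2-a_0-a_1-a_2,
\]
where ${}_3F_2(\ba)$ is the series of unit argument, continued analytically from $\rRe s(\ba)>0$. For each nonzero $\bp=(p_0,p_1,p_2;q_1,q_2)\in\Z^5$ the sequence $f(n):=f(\ba+n\bp)$ satisfies a recurrence $f(n)=q(n)f(n+1)+r(n+1)f(n+2)$ with rational coefficients. This gives a continued fraction
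\begin{equation}\label{eq:cf}
\cf_{j=0}^{\infty}\frac{r(j)}{q(j)}=\frac{r(0)}{q(0)}\,{}_{+}\,\frac{r(1)}{q(1)}\,{}_{+}\,\cdots,\qquad r(0):=1 .
\end{equation}

In \cite[Theorem 3.2]{EI2} Ebisu and Iwasaki showed that \eqref{eq:cf} converges to $f(\ba+\bp)/f(\ba)$, and found its error up to a factor $1+O(n^{-1/2})$, under three assumptions. First, $\rRe s(\ba)>0$. Second, $\bp$ lies in the cone
\[
\cS:=\{\bp\in\Z^5: s(\bp)=0,\ 0<p_i<q_j\ \text{for all } i,j\}.
\]
Third, $\bp$ satisfies one of two polynomial inequalities, which by their computation hold on about $43\%$ of $\cS$. Their Theorem 3.3 treats ``twisted'' fractions of period three under a similar restriction.

More recent work views contiguous relations as conservative matrix fields. Weinbaum et al.\ \cite{WLKSK} factor the matrix product along a trajectory asymptotically, up to constant matrices, and they observe experimentally a Stokes phenomenon as the direction varies. Leibtag et al.\ \cite{LBKWSK} recover the limit from a solution assumed to be recessive. Kervyn and Stieberger \cite{KS} study related saddle point expansions and difference equations for string amplitudes. For special directions such as Ap\'ery's the asymptotics are classical \cite{Poorten,RV}. I know of no earlier determination of the limit and the error for all $\bp$, and that is the aim of this article.

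To describe the answer, put
\begin{gather}
s_2(\bp):=p_0p_1+p_1p_2+p_2p_0-q_1q_2,\qquad G(\bp):=s_2(\bp)^2+4s(\bp)\,p_0p_1p_2,\nonumber\\
x_\pm:=\frac{s_2(\bp)\pm\sqrt{G(\bp)}}{2s(\bp)},\qquad
\Lambda(\bp):=\prod_{i=0}^2\Big(\frac{x_-+p_i}{x_++p_i}\Big)^{p_i}\prod_{j=1}^2\Big(\frac{x_++q_j}{x_-+q_j}\Big)^{q_j},\label{eq:Lambda}\\
\dot\xi(\bp)=(\dot\xi_0,\dots,\dot\xi_5):=(0,\ q_1,\ q_2,\ s(\bp)+p_0,\ s(\bp)+p_1,\ s(\bp)+p_2).\nonumber
\end{gather}
Square roots of real numbers are taken in $\R_{\ge0}\cup\ri\R_{>0}$. Where \eqref{eq:Lambda} is indeterminate, $\Lambda(\bp)$ is a limit, defined in \S\ref{ss:roots}.

\begin{theorem}\label{thm:intro}
There are twelve functions $y_{\ve,i}$ $(\ve=\pm1,\ 0\le i\le5)$, each an explicit gamma and exponential factor times one ${}_3F_2(1)$, with $y_{1,0}=f$ and with the following property. Let $\bp\in\Z^5\setminus\{\0\}$, and let $\ba$ lie outside a certain countable union of hypersurfaces. Then \eqref{eq:cf} converges exponentially fast if and only if $|\Lambda(\bp)|\ne1$. In that case let $\ve$ be the sign of $\log|\Lambda(\bp)|$, and let $i$ be an index for which $\ve\dot\xi_i$ is smallest. Then there is an asymptotic expansion
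\[
\frac{y_{\ve,i}(\ba+\bp)}{y_{\ve,i}(\ba)}-\cf_{j=0}^{n}\frac{r(j)}{q(j)}
\sim c_0\,\Lambda(\bp)^{-\ve n}\,n^{\kappa}\Big(1+\frac{c_1}{n}+\frac{c_2}{n^2}+\cdots\Big),
\]
with explicit constants $c_0\neq0$ and $\kappa$.
\end{theorem}

This is a special case of Theorems \ref{thm:main} and \ref{thm:converse}. Those theorems specify the admissible $\ba$ and apply to every periodic lattice path, including the twisted ones. In particular the error formulas of \cite{EI2} hold on all of $\cS$, without the condition $\rRe s(\ba)>0$, and with $O(n^{-1})$ in place of $O(n^{-1/2})$ (Corollary \ref{cor:balanced}). When $|\Lambda(\bp)|=1$ we do not decide between slow convergence and divergence.

Several of the tools are borrowed. The symmetry and the twelve functions are Whipple's \cite{Whipple}, \cite[\S3.5]{Bailey1}. The contiguous matrices and their commuting principal parts come from \cite{EI1}. For $\bp\in\cS$ our reduction is the use of Thomae's transformation made in \cite[\S4]{EI2}. Summing Casoratians to obtain a second solution is classical \cite{Gautschi}, and the double integrals in \S\ref{sec:class} are those of Rhin and Viola \cite{RV}.

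\section{Contiguous Relations and Symmetry}\label{sec:contig}

Let $s_1(\ba):=a_0+a_1+a_2$, and let $\cL$ be the set of the ten linear forms $a_i$, $b_j-a_i$ and $s$. Throughout, products over $i$ and $j$ run over $i=0,1,2$ and $j=1,2$. Put
\begin{gather}
N(\ba):=\vG(s(\ba))\prod_i\vG(a_i),\qquad
W(\ba):=\frac{e^{\pi\ri s_1(\ba)}N(\ba)}{\prod_{i,j}\vG(b_j-a_i)},\nonumber\\
\cF:=\frac fN=\frac{{}_3F_2}{\vG(s)\vG(b_1)\vG(b_2)},\qquad
\Omega:=\frac{f^2}{W}=e^{-\pi\ri s_1}\,\cF^2\prod_{\alpha\in\cL}\vG(\alpha).\label{eq:Omega}
\end{gather}
Kummer's transformation \cite[Corollary 3.3.5]{AAR} says that $\cF(\tau\ba)=\cF(\ba)$, where
\[
\tau\ba:=(a_0,\ b_1-a_2,\ b_1-a_1;\ b_1,\ s(\ba)+a_0).
\]
So $\cF$ is holomorphic on the union of the tubes $\rRe s>0$ and $\rRe(b_2-a_0)>0$. By Bochner's tube theorem we recover the well-known fact that $\cF$ is entire.

\subsection{Contiguous Matrices}\label{ss:matrices}

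Let $\be_0,\dots,\be_4$ be the standard basis of $\Z^5$, and let $\1:=(1,1,1;1,1)$. We use the following results of \cite[Theorem 1.1 and \S3]{EI1}. There are matrices $M(\ba;\bk)\in GL_2(\Q(\ba))$, $\bk\in\Z^5$, obeying the chain rule $M(\ba;\bk+\bmm)=M(\ba+\bk;\bmm)M(\ba;\bk)$, such that
\begin{equation}\label{eq:M}
\by(\ba+\bk)=M(\ba;\bk)\,\by(\ba),\qquad
\by(\ba):=\begin{pmatrix}y(\ba)\\ (s(\ba)-1)\,y(\ba+\1)\end{pmatrix}.
\end{equation}
Here $y$ may be $f$, or $h\cdot(f\circ g)$ with $g$ and $h$ as in row (b) or (d) of Table \ref{tab:gen}. For $\bk\ne\0$ the functions $f(\ba)$ and $f(\ba+\bk)$ are linearly independent over $\C(\ba)$. (The factor $s(\ba)-1$ is absent in \cite{EI1}, and their matrices are conjugated accordingly.) For $\be=\be_0,\be_1,\be_2,-\be_3,-\be_4$ put $c=a_0,a_1,a_2,b_1-1,b_2-1$ respectively. Then
\begin{equation}\label{eq:step}
M(\ba;\be)=\begin{pmatrix}c&1/(s-1)\\ a_0a_1a_2&\psi/(s-1)\end{pmatrix},\qquad
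\psi:=c(s-2)+s_2(\ba)+b_1+b_2-1,
\end{equation}
where $s=s(\ba)$, and in general $\det M(\ba;\bk)=W(\ba+\bk)/W(\ba)$.

Let $R(\ba;\bk)$ be the $(1,2)$ entry of $M(\ba;\bk)$. By linear independence it is nonzero for $\bk\ne\0$. For $\bb,\bc\in\ba+\Z^5$ define
\[
[\bb,\bc]:=W(\bb)\,R(\bb;\bc-\bb).
\]
By the chain rule, $[\bb,\bc]/W(\ba)$ is the determinant formed from the top rows of $M(\ba;\bb-\ba)$ and $M(\ba;\bc-\ba)$. Hence the bracket is antisymmetric and obeys the Pl\"ucker relation, and \eqref{eq:M} implies
\begin{equation}\label{eq:3term}
[\bb,\bc]\,y(\ba)+[\bc,\ba]\,y(\bb)+[\ba,\bb]\,y(\bc)=0 .
\end{equation}
A meromorphic function satisfying all the relations \eqref{eq:3term} is called a {\sl solution}.

\begin{lemma}\label{lem:poles}
The poles of $M(\ba;\bk)$ are simple. They lie on hyperplanes $\alpha(\ba)=m$, with $\alpha\in\cL$ and $m\in\Z$, for which either
\begin{enumerate}
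\item $\alpha\in\{a_0,a_1,a_2,s\}$, $m\ge1$ and $m+\alpha(\bk)\le0$; or
\item $\alpha=b_j-a_i$, $m\le0$ and $m+\alpha(\bk)\ge1$.
\end{enumerate}
Consequently $[\ba,\ba+\bk]/\{N(\ba)N(\ba+\bk)\}$ is an entire function of $\ba$.
\end{lemma}
\pf For the five steps $\be$ the first assertion is visible in \eqref{eq:step}. For their negatives, note that $M(\ba+\be;-\be)=M(\ba;\be)^{-1}$ is a polynomial matrix divided by $(s-1)\det M(\ba;\be)$. This denominator is $-a_i\prod_j(b_j-a_i-1)$ for $\be=\be_i$, and $\prod_i(b_j-a_i-1)$ for $\be=-\be_{2+j}$, so the assertion holds again.

Now fix $\alpha$ and $m$, and write $\bk$ as a sum of unit steps. Each step changes $\alpha$ by $0$ or $\pm1$. If $m\ge1$, take first the steps that increase $\alpha$. If $m\le0$, take first those that decrease it. Starting from $m$, the value of $\alpha$ then passes between $0$ and $1$ at most once, and only if exactly one of $m$ and $m+\alpha(\bk)$ is positive. The chain rule gives the first assertion.

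The quotient in the last assertion is $e^{\pi\ri s_1(\ba)}R(\ba;\bk)/\{N(\ba+\bk)\prod\vG(b_j-a_i)\}$. Its reciprocal gamma factors cancel all the poles of $R$. \epf

\subsection{Whipple's Group}\label{ss:group}

Whipple's coordinates are
\[
\xi(\ba)=(\xi_0,\dots,\xi_5):=(1,\ b_1,\ b_2,\ s+a_0,\ s+a_1,\ s+a_2)\in\C^6/\C(1,\dots,1).
\]
The forms $s$, $a_i$ and $b_j-a_i$ are recovered as $\frac12+\frac12(\sum_{m\in T}\xi_m-\sum_{m\notin T}\xi_m)$, with
\begin{equation}\label{eq:triples}
T=\{3,4,5\},\qquad \{1,2,3+i\},\qquad \{j,3,4,5\}\setminus\{3+i\}
\end{equation}
respectively. These are the ten triples not containing $0$. The group $S_6\times\{\pm1\}$ acts affinely on $\ba$ by permuting the $\xi_m$ and multiplying all of them by a sign $\ve=\ve(g)$. We write $\dot g$ for the linear part of $g$. It acts in the same way on $\dot\xi(\bp)$.

\begin{table}[t]
\centering\small
\begin{tabular}{clll}
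\hline
 & $g\ba$ & action on $\xi$ & $h_g$\\ \hline
(a) & transposition of two $a_i$, or of $b_1,b_2$ & $(12),(34),(45)$ & $1$\\
(b) & $(a_0{+}1{-}b_1,\,a_1{+}1{-}b_1,\,a_2{+}1{-}b_1;\,2{-}b_1,\,b_2{+}1{-}b_1)$ & $(01)$ & $1$\\
(c) & $\tau\ba$ & $(23)$ & $N(\ba)/N(\tau\ba)$\\
(d) & $(a_0,\,a_0{+}1{-}b_1,\,a_0{+}1{-}b_2;\,a_0{+}1{-}a_1,\,a_0{+}1{-}a_2)$ & $-(03)(14)(25)$ & $e^{\pi\ri s(\ba)}$\\ \hline
\end{tabular}
\caption{Generators of Whipple's group and their multipliers.}\label{tab:gen}
\end{table}

Table \ref{tab:gen} lists generators, and their linear parts preserve $\Z^5$. Given a word $g=g_m\cdots g_1$ in the generators, put
\[
h_g(\ba):=h_{g_1}(\ba)\,h_{g_2}(g_1\ba)\cdots h_{g_m}(g_{m-1}\cdots g_1\ba),\qquad y_g(\ba):=h_g(\ba)f(g\ba).
\]
The ratios $h_g(\ba+\bk)/h_g(\ba)$ are rational functions. Rows (a) and (c) generate the subgroup $S_5$ of permutations fixing $0$. This subgroup permutes $\cL$ and leaves $\cF$ invariant, and $y_g=f$ for words in these two rows.

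For each pair $(\ve,i)$ fix a word $g_{\ve,i}$ of sign $\ve$ that moves the $i$-th coordinate to position $0$, with $g_{1,0}$ empty, and put $y_{\ve,i}:=y_{g_{\ve,i}}$. Every $g$ can be written as $g'g_{\ve,i}$ with $g'\in S_5$, and then $y_g=y_{\ve,i}$.

\begin{lemma}\label{lem:cov}
Let $h=h_g$. Then $y_g$ is a solution, and
\begin{equation}\label{eq:cov}
R(\ba;\bk)=\ve(g)\frac{h(\ba+\bk)}{h(\ba)}R(g\ba;\dot g\bk),\qquad
\frac{W(\ba+\bk)}{W(\ba)}=\frac{h(\ba+\bk)^2}{h(\ba)^2}\cdot\frac{W(g\ba+\dot g\bk)}{W(g\ba)}.
\end{equation}
\end{lemma}
\pf First let $g$ be a generator, so that $y_g$ is a solution by \S\ref{ss:matrices}. Express $y_g(\ba+\bk)$ through $y_g(\ba)$ and $y_g(\ba+\bmm)$ in two ways: by \eqref{eq:3term} for $y_g$, and by \eqref{eq:3term} for $f$ at $g\ba$. Linear independence gives
\[
\frac{R(\ba;\bk)}{R(\ba;\bmm)}=\frac{h(\ba+\bk)}{h(\ba+\bmm)}\cdot\frac{R(g\ba;\dot g\bk)}{R(g\ba;\dot g\bmm)} .
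\]
So it suffices to check the first formula for one nonzero $\bk$, which we do by \eqref{eq:step}. In rows (a) and (b) take $\bk=\be_0$. In row (c) take $\bk=\be_0=\dot g\be_0$, for which $h(\ba+\bk)/h(\ba)=(s(\tau\ba)-1)/(s(\ba)-1)$. In row (d) take $\bk=\be_1$, for which $\dot g\bk=-\be_3$ and $h(\ba+\bk)/h(\ba)=-1$.

The first formula is multiplicative in $g$, so it holds for all words. The second follows from it, because $W(\ba+\bk)/W(\ba)=-R(\ba;\bk)/R(\ba+\bk;-\bk)$ by antisymmetry. Together they transform \eqref{eq:3term} for $f$ into \eqref{eq:3term} for $y_g$. \epf

\subsection{Characteristic Roots}\label{ss:roots}

Call $\bz=(z_0,\dots,z_4)\in\R^5$ {\sl generic} if neither $G$ nor any form in $\cL$ vanishes at $\bz$. Put $U(x):=\prod_i(x+z_i)$ and $Y(x):=x(x+z_3)(x+z_4)$. The numbers $x_\pm=x_\pm(\bz)$ are the roots of
\[
Q(x):=Y(x)-U(x)=s(\bz)x^2-s_2(\bz)x-z_0z_1z_2 .
\]
Let $D_t:=\mathrm{diag}(1,t^2)$ and $\bk=(k_0,k_1,k_2;l_1,l_2)$. Formula \eqref{eq:step} and the chain rule show that, for generic $\bz$ and $t\to\infty$,
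\begin{equation}\label{eq:pp}
t^{s(\bk)}D_t^{-1}M(t\bz+O(1);\bk)D_t\to B(\bz;\bk):=\prod_i(z_i+J)^{k_i}\prod_j(z_{2+j}+J)^{-l_j},
\end{equation}
where
\[
J:=\begin{pmatrix}0&1/s(\bz)\\ z_0z_1z_2&s_2(\bz)/s(\bz)\end{pmatrix}.
\]
The eigenvalues of $J$ are $x_\pm$. Those of $B(\bz;\bk)$ are therefore
\begin{equation}\label{eq:chi}
\chi_\pm(\bz;\bk):=\frac{\prod_i(x_\pm+z_i)^{k_i}}{\prod_j(x_\pm+z_{2+j})^{l_j}}=\frac12\Big(\mathrm{tr}\,B\pm\sqrt{G(\bz)}\,B_{12}\Big).
\end{equation}

\begin{lemma}\label{lem:limit}
For $\bp\in\Z^5\setminus\{\0\}$ the rational matrix $B(\bz;\bp)$ is regular at $\bz=\bp$. Its value $B(\bp)$ there satisfies, with $0^0=1$,
\[
\det B(\bp)=\frac{(-1)^{s_1(\bp)}s(\bp)^{s(\bp)}\prod_ip_i^{p_i}}{\prod_{i,j}(q_j-p_i)^{q_j-p_i}}\ne0 .
\]
Uniformly for $\ba$ in compact subsets of $\C^5$ and $n$ large, there is a convergent expansion
\[
n^{s(\bp)}D_n^{-1}M(\ba+n\bp;\bp)D_n=B(\bp)+B_1(\ba)n^{-1}+\cdots .
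\]
\end{lemma}
\pf By Lemma \ref{lem:poles}, each entry of $M(\,\cdot\,;\bp)$ is a polynomial divided by a product of factors $\alpha-m$ with $\alpha(\bp)\ne0$. The top homogeneous part of this denominator does not vanish at $\bp$. The limit \eqref{eq:pp} bounds the degree of the numerator, and identifies the entry of $B$ as the quotient of the corresponding homogeneous parts. This gives the regularity and the expansion. The determinant is read off from $W(\ba+\bp)/W(\ba)$. \epf

By \eqref{eq:chi} the limits $\lambda_\pm(\bp):=\lim_{\bz\to\bp}\chi_\pm(\bz;\bp)$ exist, and they are the eigenvalues of $B(\bp)$. We define
\[
\Lambda(\bp):=\lambda_-(\bp)/\lambda_+(\bp),
\]
in agreement with \eqref{eq:Lambda}. If $G(\bp)\le0$, then $\lambda_\pm$ are complex conjugates and $|\Lambda(\bp)|=1$.

\begin{lemma}\label{lem:Lambda}
Let $\bp\in\Z^5\setminus\{\0\}$.
\begin{enumerate}
\item For every $g$ we have $G(\dot g\bp)=G(\bp)$ and $\Lambda(\dot g\bp)=\Lambda(\bp)^{\ve(g)}$.
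\item If $s(\bp)\ne0$ and $G(\bp)>0$, then $\log|\Lambda(\bp)|=\int_{x_-}^{x_+}\log|Y/U|\,dx$, with $\bz=\bp$.
\item If $s(\bp)=0$ and $s_2(\bp)>0$, then $\Lambda(\bp)=D(\bp):=\det B(\bp)$.
\end{enumerate}
\end{lemma}
\pf (1) Let $g$ be a generator, and let $\bz$ and $\dot g\bz$ be generic. From Table \ref{tab:gen},
\[
h(t\bz+\bk)/h(t\bz)\sim t^{s(\dot g\bk)-s(\bk)}\eta(\bk)
\]
for a character $\eta$ of $\Z^5$. Put $\chi'_\pm(\bk):=\eta(\bk)\chi_\pm(\dot g\bz;\dot g\bk)$. The leading terms in the first formula of \eqref{eq:cov} give
\[
\frac{\chi_+(\bz;\bk)-\chi_-(\bz;\bk)}{\sqrt{G(\bz)}}=\ve(g)\,\frac{\chi'_+(\bk)-\chi'_-(\bk)}{\sqrt{G(\dot g\bz)}}\qquad(\bk\in\Z^5).
\]
Each side involves two distinct characters, and distinct characters are linearly independent. Hence $G(\dot g\bz)=G(\bz)$ and $\chi_\pm=\chi'_{\pm\ve(g)}$. Put $\bk=\bp$ and let $\bz\to\bp$.

(2) The function
\[
\Phi(x;\bz):=\sum_i(x+z_i)\log|x+z_i|-x\log|x|-\sum_j(x+z_{2+j})\log|x+z_{2+j}|
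\]
is continuous, and $\partial_x\Phi=\log|U/Y|$. For generic $\bz$ we have $U(x_\pm)=Y(x_\pm)\ne0$, so
\[
\Phi(x_\pm;\bz)=\sum_iz_i\log|x_\pm+z_i|-\sum_jz_{2+j}\log|x_\pm+z_{2+j}| .
\]
Take $\bz=\bp+\delta\bv$ with $\bv$ generic. The numbers $x_\pm+z_m$ are analytic in $\delta$ near $0$ and not identically zero. Hence $\Phi(x_\pm;\bz)-\log|\chi_\pm(\bz;\bp)|=O(\delta\log\delta)$ as $\delta\to+0$. Thus $\log|\lambda_\pm(\bp)|=\Phi(x_\pm;\bp)$, which proves (2).

(3) Here $|x_+(\bz)|\to\infty$ as $\bz\to\bp$. Since $s(\bp)=0$, this gives $\lambda_+(\bp)=1$. \epf

\section{Continued Fractions}\label{sec:cf}

\subsection{An Exact Error Formula}\label{ss:exact}

Take a lattice path $\bj_0=\0,\ \bj_1=\bk,\ \bj_2,\dots$ in $\Z^5$, with $\bj_{m+1}\ne\bj_m$ and $\bj_{m+d}=\bj_m+\bp$ for some period $d$ and some $\bp\ne\0$. Put $\ba_m:=\ba+\bj_m$. By \eqref{eq:3term} every solution satisfies $y(\ba_m)=q(m)y(\ba_{m+1})+r(m+1)y(\ba_{m+2})$, where
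\[
q(m)=\frac{[\ba_m,\ba_{m+2}]}{[\ba_{m+1},\ba_{m+2}]},\qquad r(m+1)=-\frac{[\ba_m,\ba_{m+1}]}{[\ba_{m+1},\ba_{m+2}]}.
\]
The fraction \eqref{eq:cf} has $d=1$, and the twisted fractions of \cite{EI2} have $d=3$. The sequence $l\mapsto[\ba_l,\ba_{m+2}]$ solves this recurrence and vanishes at $l=m+2$. Therefore
\[
\cf_{j=0}^m\frac{r(j)}{q(j)}=\frac{[\ba+\bk,\ba_{m+2}]}{[\ba,\ba_{m+2}]} .
\]
This is an identity of rational functions. It holds numerically, in $\C\cup\{\infty\}$, wherever all $q(j)$ and $r(j)$ are finite and all $r(j)$ are nonzero.

Treating each residue class modulo $d$ separately, we fix $\bk\ne\0$, $\bp\ne\0$ and $\bj$ in $\Z^5$, and study
\[
K_n:=\frac{[\ba+\bk,\bc_n]}{[\ba,\bc_n]},\qquad \bc_n:=\ba+\bj+n\bp .
\]
Put $S_n:=[\ba,\bc_n]/\{f(\ba)f(\bc_n)\}$. Applying \eqref{eq:3term} to the triples $(\ba,\ba+\bk,\bc_n)$ and $(\ba,\bc_n,\bc_{n+1})$ gives
\begin{equation}\label{eq:exact}
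\frac{f(\ba+\bk)}{f(\ba)}-K_n=\frac{R(\ba;\bk)}{\Omega(\ba)\,S_n},\qquad
S_{n+1}-S_n=\frac{R(\bc_n;\bp)}{\Omega(\bc_n)}\cdot\frac{f(\bc_n)}{f(\bc_{n+1})}.
\end{equation}
So the error is controlled by the asymptotics of $f$ alone.

\subsection{Main Results}\label{ss:main}

For meromorphic functions $u_n,v_n$ of $\ba$, we write $u_n\simeq v_n$ on an open set if the following holds on each of its compact subsets: $u_n/v_n$ is holomorphic for large $n$, and has a uniform asymptotic expansion $1+c_1(\ba)n^{-1}+c_2(\ba)n^{-2}+\cdots$ to all orders.

We call $\bp$ {\sl reduced} if $\dot\xi_0\le\dot\xi_5\le\dot\xi_1\le\dot\xi_2\le\dot\xi_4\le\dot\xi_3$. This is equivalent to
\begin{equation}\label{eq:red}
p_1\le p_0,\qquad p_0+p_2\le q_1\le q_2\le p_0+p_1\le q_1+q_2,
\end{equation}
and it implies $p_2\le p_1$ and $q_1\ge0$. With $G=G(\bp)$, $s_2=s_2(\bp)$ and $\{i,i',i''\}=\{0,1,2\}$, put
\begin{gather*}
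w_i:=1+\frac{2p_{i'}p_{i''}}{\sqrt G-s_2},\qquad v_j:=1+\frac{2p_0p_1p_2}{q_j(\sqrt G-s_2)},\\
P(\ba;\bp):=\Big(\frac{q_1q_2}{\sqrt G}\Big)^{\frac12}\prod_iw_i^{a_i-\frac12}\prod_jv_j^{1-b_j}.
\end{gather*}

\begin{theorem}[Recessive Solution]\label{thm:asym}
If $\bp$ is reduced and $|\Lambda(\bp)|>1$, then $s(\bp)$, $q_j$, $G$, $\sqrt G-s_2$, $w_i$ and $v_j$ are positive, and
\begin{equation}\label{eq:asym}
{}_3F_2(\ba+n\bp)\simeq P(\ba+n\bp;\bp)\qquad\text{on }\C^5 .
\end{equation}
\end{theorem}

To write down the error constant, define
\[
\vG^*(a,m):=\begin{cases}\sqrt{2\pi}\;m^{a-\frac12}&(m>0),\\ \vG(a)&(m=0),\\ \sqrt{\pi/2}\;|m|^{a-\frac12}/\sin\pi a&(m<0),\end{cases}
\]
and
\begin{gather*}
C(\ba;\bp):=\frac{e^{-\pi\ri s_1(\ba)}P(\ba;\bp)^2\prod_{\alpha\in\cL}\vG^*(\alpha(\ba),\alpha(\bp))}
{\{\vG^*(s(\ba),s(\bp))\,\vG^*(b_1,q_1)\,\vG^*(b_2,q_2)\}^2},\\
\kappa(\ba;\bp):=\sum_{\alpha\in\cL,\ \alpha(\bp)=0}\big(\tfrac12-\alpha(\ba)\big).
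\end{gather*}
We call $\ba$ {\sl admissible} for $\bp$ if, for every $\alpha\in\cL$, we have $\alpha(\ba)\notin\Z$ when $\alpha(\bp)<0$, and $\alpha(\ba)\notin\Z_{\le0}$ when $\alpha(\bp)=0$.

\begin{theorem}[Error Estimate]\label{thm:main}
Suppose that $|\Lambda(\bp)|\ne1$, and let $\ve$ be the sign of $\log|\Lambda(\bp)|$. Choose $g$ of sign $\ve$ such that $\hat\bp:=\dot g\bp$ is reduced; this amounts to sorting the six numbers $\ve\dot\xi_m$. Put $y:=y_g$ and
\[
\A:=\{\ba\in\C^5:\ \cF(g\ba)\ne0,\ \ g\bc_0\text{ is admissible for }\hat\bp\}.
\]
Then on $\A$,
\begin{align}
\frac{y(\ba+\bk)}{y(\ba)}-K_n&\simeq-\ve\sqrt{G(\bp)}\;\frac{R(\ba;\bk)}{\Omega(g\ba)}\;n^2\,\Omega(g\bc_n)\label{eq:main1}\\
&\simeq-\ve\sqrt{G(\bp)}\;\frac{R(\ba;\bk)}{\Omega(g\ba)}\;C(g\bc_0;\hat\bp)\;\Lambda(\bp)^{-\ve n}\;n^{\kappa(g\bc_0;\hat\bp)}.\label{eq:main2}
\end{align}
One can take $y=y_{\ve,i}$ for any index $i$ minimizing $\ve\dot\xi_i$. In particular $y=f$ when $|\Lambda(\bp)|>1$ and the five numbers $q_j$, $s(\bp)+p_i$ are nonnegative.
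\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
Suppose that $|\Lambda(\bp)|=1$. Assume that $\alpha(\ba)\notin\Z$ for all $\alpha\in\cL$, that $R(\ba;\bk)\ne0$, and that $R(\bc_n;\bp)\ne0$ for some $n$. If $K_n$ is finite for all large $n$, then
\[
\liminf_{n\to\infty}|K_{n+1}-K_n|^{1/n}\ge1 .
\]
Hence $K_n$ does not converge exponentially fast.
\end{theorem}

Theorem \ref{thm:intro} is the case $\bk=\bp$, $\bj=2\bp$ of the last two theorems. Theorem \ref{thm:asym} is proved in \S\S\ref{sec:laplace}--\ref{sec:class}, and the other two in \S\ref{sec:error}.

\section{Laplace's Method for Reduced Directions}\label{sec:laplace}

We consider three types of reduced vectors with $G(\bp)>0$. In this section $s=s(\bp)$, $x=x_+(\bp)$, and $U,Y,Q$ are taken at $\bz=\bp$.
\begin{description}
\item[Type I:] $p_2>0$. By \eqref{eq:red}, $q_j>p_i>0$ and $s\ge q_2-p_1>0$. Since $Q(0)<0$, we have $x_-<0<x$.
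\item[Type II:] $p_2=0<p_1$. Here $p_1\le p_0\le q_1\le q_2$. These four numbers are not all equal, because $G>0$. So $s>0$, $\sqrt G=-s_2=q_1q_2-p_0p_1$ and $x=0$.
\item[Type III:] $p_2<0<p_1$ and $-\min\{p_1,q_1\}<x<0$. Here $s\ge-p_2>0$.
\end{description}
In each type $\sqrt G>s_2$ and $x=2p_0p_1p_2/(\sqrt G-s_2)$. Hence $v_j=1+x/q_j$, and $w_i=1+x/p_i$ whenever $p_i\ne0$. The positivity statements of Theorem \ref{thm:asym} follow for these types.

\begin{proposition}\label{prop:laplace}
Formula \eqref{eq:asym} holds for every $\bp$ of type I, II or III.
\end{proposition}
\pf All estimates below are uniform for $\ba$ in a compact set. For $p>0$, Stirling's series gives
\begin{equation}\label{eq:stirling}
\frac{\vG(a+np+nz)}{\vG(a+np)}\simeq\Big(1+\frac zp\Big)^{a+np-\frac12}\Big(\frac{n(z+p)}{e}\Big)^{nz},
\end{equation}
uniformly in any half-plane $\rRe(z+p)\ge\delta>0$. The coefficients of the expansion are polynomials in $a$ and $1/(z+p)$. Put
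\begin{gather*}
\phi(z):=\sum_ip_i\log\Big(1+\frac z{p_i}\Big)-\sum_jq_j\log\Big(1+\frac z{q_j}\Big)+z\log\frac{U(z)}{Y(z)},\\
u(z):=\prod_i\Big(1+\frac z{p_i}\Big)^{a_i-\frac12}\prod_j\Big(1+\frac z{q_j}\Big)^{\frac12-b_j}.
\end{gather*}
In type II we omit the index $i=2$ from the first sum and the first product. Then $\phi'=\log(U/Y)$. On the paths used below, $\rRe\phi(z)=-s\log|z|+O(1)$ at infinity, and $u$ has polynomial growth. In types I and III we have $\phi'(x)=0$ and $\phi''(x)=-Q'(x)/Y(x)=-\sqrt G/Y(x)$. It follows that
\begin{equation}\label{eq:saddle}
u(x)\,e^{n\phi(x)}\,|x\phi''(x)|^{-\frac12}=P(\ba+n\bp;\bp).
\end{equation}

\smallskip
{\sl Type I}. Let $T_k$ be the $k$-th term of the series, and put $z=k/n\ge0$. By \eqref{eq:stirling},
\[
T_k\simeq\frac{(k/e)^k}{k!}\,u(z)\,e^{n\phi(z)} .
\]
The first factor is at most $1$, and it is $\simeq(2\pi nz)^{-1/2}$ for $z$ near $x$. The sign of $Q$ shows that $\phi$ increases on $(0,x)$ and decreases on $(x,\infty)$. Since $s>0$, the terms with $z$ outside a neighborhood of $x$ have a sum exponentially smaller than $e^{n\phi(x)}$.

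Insert a smooth cutoff equal to $1$ near $x$, and expand in $1/n$. We are left with sums $\sum_kH_n(k/n)$, where $H_n=\omega\,e^{n(\phi-\phi(x))}$ and $\omega$ is smooth with compact support. The maximum of $\phi$ is nondegenerate, so the $m$-th derivative of $H_n$ is $O(n^{m/2})$. By Poisson summation, $\sum_kH_n(k/n)=n\int H_n\,dz+O(n^{1-m/2})$ for every $m\ge2$. Laplace's method for the integrals gives a complete expansion whose leading term is
\[
n\,(2\pi nx)^{-\frac12}\Big(\frac{2\pi}{n|\phi''(x)|}\Big)^{\frac12}u(x)e^{n\phi(x)} .
\]
This equals \eqref{eq:saddle}.

\smallskip
{\sl Type II}. With $(a)_k=\vG(a+k)/\vG(a)$, write
\[
T_k=\frac{(a_2)_k}{k!}\,T_k',\qquad T_k':=\frac{(a_0+np_0)_k(a_1+np_1)_k}{(b_1+nq_1)_k(b_2+nq_2)_k}.
\]
The first factor grows at most polynomially in $k$, and $T'_k=O(|u(z)|e^{n\phi(z)})$ by \eqref{eq:stirling}. We have $\phi(0)=0$ and $\phi'<0$ on $[0,\infty)$. Together with the behavior at infinity, this gives $\phi(z)\le-c\log(1+z)$ for some $c>0$. So the terms with $k>n^{1/3}$ contribute less than any power of $1/n$.

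Put $\theta:=p_0p_1/(q_1q_2)<1$. For $k\le n^{1/3}$ and every $m$, expanding the finite products gives
\[
T'_k=\theta^k\Big\{1+\sum_{l=1}^{m-1}\pi_l(k)n^{-l}+O\big((1+k)^{2m}n^{-m}\big)\Big\},
\]
with polynomials $\pi_l$. Summing over $k$, we get ${}_3F_2(\ba+n\bp)\simeq(1-\theta)^{-a_2}$. This is \eqref{eq:asym}, because $w_0=w_1=v_1=v_2=1$ and $w_2=q_1q_2/\sqrt G=(1-\theta)^{-1}$.

\smallskip
{\sl Type III}. Write $\ba+n\bp=(a_0',a_1',a_2';b_1',b_2')$, and put
\[
I(\zeta):=\frac{\vG(a_0'+\zeta)\vG(a_1'+\zeta)}{\vG(a_0')\vG(a_1')}\cdot
\frac{\vG(b_1')\vG(b_2')}{\vG(b_1'+\zeta)\vG(b_2'+\zeta)}\cdot
\frac{\vG(1-a_2')}{\vG(1-a_2'-\zeta)}\,\vG(-\zeta).
\]
For large $n$ the only poles in $\rRe\zeta\ge nx$ are at $k=0,1,2,\dots$, with residues $-T_k$. By the reflection formula, $I(\zeta)=O(|\zeta|^{-1-\rRe s(\ba+n\bp)})$ in this half-plane away from the poles. Closing the contour to the right gives
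\[
{}_3F_2(\ba+n\bp)=\frac n{2\pi}\int_{-\infty}^\infty I(nz)\,dt,\qquad z=x+\ri t .
\]
The six numbers
\begin{alignat*}{3}
\beta_0&:=x+p_0,\qquad&\beta_1&:=x+p_1,\qquad&\beta_2&:=-x,\\
\gamma_0&:=x+q_2,&\gamma_1&:=x+q_1,&\gamma_2&:=-x-p_2
\end{alignat*}
are positive. So Stirling's series applies uniformly on the whole line, and gives
\[
I(nz)\simeq\Big(\frac{2\pi}{-nz}\Big)^{\frac12}u(z)\,e^{n\phi(z)},
\]
with the branches that are real at $t=0$. Moreover $\frac d{dt}\rRe\phi(x+\ri t)=-\Theta(t)$, where
\[
\Theta(t):=\sum_{l=0}^2\Big(\arctan\frac t{\beta_l}-\arctan\frac t{\gamma_l}\Big)=\sum_{l=0}^2\int_{\beta_l}^{\gamma_l}\frac{t\,d\rho}{\rho^2+t^2}.
\]
Since $Y(x)<0$, we have $\Theta'(0)=\phi''(x)>0$.

We claim that $\Theta(t)>0$ for all $t>0$. The integrand decreases in $\rho$, and the term $l=2$ is positive.

Suppose first that $p_1\le q_1$. Then only the term $l=0$ can be negative. If it is, the interval $(\gamma_0,\beta_0)$ lies to the right of $(\beta_1,\gamma_1)$. It is also no longer, since $p_0-q_2\le q_1-p_1$ by \eqref{eq:red}. So the term $l=1$ compensates for it.

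Suppose next that $p_1>q_1$. By \eqref{eq:red} we have $q_2>p_0$, so the term $l=0$ is positive. Also $p_1-q_1\le-p_2$, so $(\gamma_1,\beta_1)$ is no longer than $(\beta_2,\gamma_2)$. If $\beta_2\le\gamma_1$, the term $l=2$ therefore compensates for the negative term $l=1$. If $\beta_2>\gamma_1$, consider the combination of indicator functions
\[
\nu:=1_{(\beta_0,\gamma_0)}+1_{(\beta_2,\gamma_2)}-1_{(\gamma_1,\beta_1)} .
\]
It is $\le0$ to the left of $\beta_1$ and $\ge0$ to the right of $\beta_1$. As $\rho^2/(\rho^2+t^2)$ increases in $\rho$,
\[
\Theta(t)=t\int_0^\infty\frac{\nu(\rho)}{\rho^2}\cdot\frac{\rho^2}{\rho^2+t^2}\,d\rho\ \ge\ \frac{t\beta_1^2}{\beta_1^2+t^2}\,\Theta'(0)>0 .
\]
This proves the claim.

Thus $\rRe\phi(x+\ri t)$ decreases strictly in $|t|$, and $x$ is a nondegenerate saddle point. The tails are negligible because $s>0$. The saddle point method \cite[Chapter 4, \S7]{Olver} gives a complete expansion with leading term
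\[
\frac n{2\pi}\Big(\frac{2\pi}{n|x|}\Big)^{\frac12}\Big(\frac{2\pi}{n\phi''(x)}\Big)^{\frac12}u(x)e^{n\phi(x)},
\]
which is again \eqref{eq:saddle}. \epf

\begin{lemma}\label{lem:growth}
Let $\bp$ be of type I, II or III. Then
\begin{gather}
\frac{f(\ba+(n+1)\bp)}{f(\ba+n\bp)}\simeq\lambda_+(\bp)\,n^{-s(\bp)}\qquad\text{on }\C^5,\label{eq:ratio}\\
n^2\,\Omega(\ba+n\bp)\simeq C(\ba;\bp)\,\Lambda(\bp)^{-n}\,n^{\kappa(\ba;\bp)}\qquad\text{for }\ba\text{ admissible for }\bp.\label{eq:growth}
\end{gather}
On the admissible set, $C(\ba;\bp)$ is holomorphic and has no zeros.
\end{lemma}
\pf By \eqref{eq:asym}, the ratio in \eqref{eq:ratio} is $\simeq n^{-s}\prod_i(x+p_i)^{p_i}\prod_j(x+q_j)^{-q_j}$. Every base with a nonzero exponent is nonzero, so this product is $\lambda_+(\bp)$.

For an integer $m\ne0$, Stirling's series gives $\vG(a+nm)\simeq\vG^*(a,m)\,n^{a-1/2}(nm/e)^{nm}$. For $m<0$ this uses the reflection formula and requires $a\notin\Z$. Insert this and \eqref{eq:asym} into \eqref{eq:Omega}. Since $\sum_{\alpha\in\cL}\alpha=2(s+b_1+b_2)$, the powers of $(n/e)^n$ cancel, and the remaining power of $n$ is $n^{\kappa-2}$. Thus \eqref{eq:growth} holds with $\mu^n$ in place of $\Lambda^{-n}$, for some constant $\mu$. Finally $\Omega=f^2/W$, so \eqref{eq:ratio} and Lemma \ref{lem:limit} give $\mu=\lambda_+^2/\det B(\bp)=\Lambda^{-1}$. The last assertion is clear from the definition of $C$. \epf

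\section{Classification of Directions}\label{sec:class}

We now show that the three types account for every reduced $\bp$ with $|\Lambda(\bp)|>1$.

\begin{lemma}\label{lem:positive}
If $\bp\ne\0$ and $\alpha(\bp)\ge0$ for all $\alpha\in\cL$, then $|\Lambda(\bp)|\ge1$. If moreover $G(\bp)>0$ and $\alpha(\bp)>0$ for all $\alpha\ne s$, then $|\Lambda(\bp)|\ge4$.
\end{lemma}
\pf We may assume $G(\bp)>0$. The coordinate $\dot\xi_0=0$ is smallest, so some $g\in S_5$ makes $\hat\bp=\dot g\bp$ reduced, and $\hat p_1\ge\hat p_2\ge0$.

If $\hat p_1=0$, then \eqref{eq:red} makes $\hat\bp$ a multiple of $(1,0,0;1,1)$. This vector has $\dot\xi=(0,1,1,2,1,1)$, so it is fixed by an element of sign $-1$. Then $|\Lambda|=1$ by Lemma \ref{lem:Lambda}(1). This case does not arise under the stronger hypothesis, which allows only one form to vanish.

Otherwise $\hat\bp$ is of type I or II. Let $\ba^\circ:=(1,1,1;2,2)$. This point is fixed by $S_5$, and all ten forms equal $1$ there. Since $|\Omega|$ is $S_5$-invariant at real points, \eqref{eq:growth} gives
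\begin{equation}\label{eq:rate}
|\Omega(\ba^\circ+n\bp)|^{1/n}\to|\Lambda(\bp)|^{-1}.
\end{equation}
Euler's integral representation (see \cite[Lemma 4.1]{EI2}) reads
\begin{align*}
E(\ba)&:=\cF(\ba)\,\vG(a_1)\vG(a_2)\vG(b_1-a_1)\vG(b_2-a_2)\vG(s)\\
&\phantom{:}=\int_0^1\!\!\int_0^1t^{a_1-1}u^{a_2-1}\Big(\frac{1-t}{1-tu}\Big)^{b_1-a_1-1}\Big(\frac{1-u}{1-tu}\Big)^{b_2-a_2-1}(1-tu)^{s-1}\frac{dt\,du}{1-tu},
\end{align*}
when the five gamma arguments are positive. The point $\ba^*:=(s,b_1-a_0,b_2-a_0;s+a_2,s+a_1)$ lies in the $S_5$-orbit of $\ba$. The five gamma arguments of $E(\ba^*)$ are the other five forms:
\[
b_1-a_0,\quad b_2-a_0,\quad b_2-a_1,\quad b_1-a_2,\quad a_0 .
\]
So $|\Omega(\ba)|=E(\ba)E(\ba^*)$ at $\ba=\ba^\circ+n\bp$. The five bases in the integrand lie in $[0,1]$ and all exponents are nonnegative, so each integral is at most $\pi^2/6$. Now \eqref{eq:rate} gives $|\Lambda|\ge1$.

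Under the stronger hypothesis, the five exponents in $E(\ba^*)$ are at least $n$. The product of the five bases is at most $t(1-t)\le1/4$. Hence $E(\ba^*)\le4^{-n}\pi^2/6$, and $|\Lambda|\ge4$. \epf

\begin{proposition}\label{prop:class}
A reduced vector $\bp$ with $|\Lambda(\bp)|>1$ is of type I, II or III.
\end{proposition}
\pf We have $G(\bp)>0$, because $|\Lambda|\ne1$.

Suppose that $p_1\le0$. By \eqref{eq:triples}, $p_1$ corresponds to the triple $\{1,2,4\}$, which has the largest $\dot\xi$-sum among the triples not containing $3$. Hence for $g=-(03)$ all ten forms are nonnegative at $\dot g\bp$. Lemmas \ref{lem:positive} and \ref{lem:Lambda}(1) give $|\Lambda(\bp)|\le1$, a contradiction. So $p_1>0$, and if $p_2\ge0$ then $\bp$ is of type I or II.

Let $p_2<0$. Then $s(\bp)>0$ and $Q(0)>0$, and $Q<0$ exactly on $(x_-,x_+)$. If $p_1<q_1$, then
\[
Q(-p_1)=-p_1(q_1-p_1)(q_2-p_1)<0 .
\]
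So $-p_1<x_+<0$, and $\bp$ is of type III.

If $q_1\le p_1$, then \eqref{eq:red} gives $p_2<0\le q_1\le p_1\le p_0\le q_2$. On each of the intervals $[-q_2,-p_0]$, $[-p_1,-q_1]$ and $[0,-p_2]$ we have $Y\ge0\ge U$, so $Q\ge0$ there. The affine function $(x+p_0)(x+p_1)-(x+q_1)(x+q_2)$ is nonincreasing, and it is nonnegative at $x=-q_2$. Hence for $x<-q_2$,
\[
0<(x+q_1)(x+q_2)\le(x+p_0)(x+p_1),\qquad x+p_2<x<0,
\]
which gives $U<Y$ and $Q>0$. So $(x_-,x_+)$ is contained in one of
\[
(-p_0,-p_1),\qquad(-q_1,0),\qquad(-p_2,\infty).
\]
In the first and third cases $0<Y<U$ on $(x_-,x_+)$, and Lemma \ref{lem:Lambda}(2) would give $|\Lambda|<1$. Thus the second case holds. Since $Q(0)>0$ we get $-q_1<x_+<0$, so $\bp$ is of type III. \epf

Theorem \ref{thm:asym} follows from Propositions \ref{prop:laplace} and \ref{prop:class}.

\section{Casoratian Sums and Error Estimates}\label{sec:error}

\noindent{\it Proof of Theorem \ref{thm:main}}. Assume first that $\bp$ is reduced, that $|\Lambda(\bp)|>1$, and that $g$ is the identity. Work on a compact subset of $\A$, and abbreviate $C=C(\bc_0;\bp)$ and $\kappa=\kappa(\bc_0;\bp)$. Lemma \ref{lem:limit} and \eqref{eq:chi} give
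\[
R(\bc_n;\bp)\simeq n^{-s(\bp)-2}\,\frac{\lambda_+-\lambda_-}{\sqrt G}.
\]
Lemma \ref{lem:growth} applies by Proposition \ref{prop:class}. So the second formula of \eqref{eq:exact} yields
\[
S_{n+1}-S_n\simeq\frac{1-\Lambda}{\sqrt G\,C}\;\Lambda^n\,n^{-\kappa}.
\]
Fix a large $n_0$. Then $\cF(\bc_{n_0})\ne0$ by \eqref{eq:asym}. Hence
\[
S_{n_0}=\frac{[\ba,\bc_{n_0}]}{N(\ba)N(\bc_{n_0})}\cdot\frac1{\cF(\ba)\cF(\bc_{n_0})}
\]
is holomorphic, by Lemma \ref{lem:poles}.

Now write $S_n=S_{n_0}+\sum_{l=1}^{n-n_0}(S_{n-l+1}-S_{n-l})$. Since $|\Lambda|>1$, the term $S_{n_0}$ and the terms with $l>n/2$ are exponentially smaller than $\Lambda^n$. In the other terms, expand the powers of $1-l/n$ by Taylor's formula and sum against $\Lambda^{-l}$. As $\sum_{l\ge1}\Lambda^{-l}=1/(\Lambda-1)$, we obtain
\[
S_n\simeq-\frac{\Lambda^n\,n^{-\kappa}}{\sqrt G\,C}.
\]
The first formula of \eqref{eq:exact} now gives \eqref{eq:main2}, and \eqref{eq:growth} gives \eqref{eq:main1}.

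In general, Lemma \ref{lem:Lambda}(1) shows that $\Lambda(\hat\bp)=\Lambda(\bp)^\ve$ has modulus greater than $1$. So the case just proved applies to the data $(g\ba,\dot g\bk,\dot g\bj,\hat\bp)$. Let $\hat K_n$ be the approximant for these data. By \eqref{eq:cov},
\[
\frac{y(\ba+\bk)}{y(\ba)}-K_n=\frac{h(\ba+\bk)}{h(\ba)}\Big\{\frac{f(g\ba+\dot g\bk)}{f(g\ba)}-\hat K_n\Big\},
\]
and the prefactor times $R(g\ba;\dot g\bk)$ equals $\ve R(\ba;\bk)$. This proves \eqref{eq:main1} and \eqref{eq:main2}.

Finally, if $i$ minimizes $\ve\dot\xi_i$, the sorting can be completed as $g=g'g_{\ve,i}$ with $g'\in S_5$. Then $y_g=y_{\ve,i}$. \epf

\noindent{\it Proof of Theorem \ref{thm:converse}}. On $\ba+\Z^5$ all the matrices $M$ are finite, and $W$ is finite and nonzero. The Pl\"ucker relation gives
\[
|K_{n+1}-K_n|=\frac{|[\ba,\ba+\bk]|\;|W(\bc_n)\,R(\bc_n;\bp)|}{|[\ba,\bc_n]|\;|[\ba,\bc_{n+1}]|}.
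\]
Let $\lambda:=|\lambda_+|=|\lambda_-|$, the spectral radius of $B(\bp)$. By the chain rule, Lemma \ref{lem:limit} and $D_{n+1}^{-1}D_n\to I$, we have
\[
|[\ba,\bc_n]|\le(n!)^{-s(\bp)}\lambda^ne^{o(n)},\qquad |W(\bc_n)|=(n!)^{-2s(\bp)}\lambda^{2n}e^{o(n)}.
\]
Also $R(\bc_n;\bp)$ is a nonzero rational function of $n$. Hence $|K_{n+1}-K_n|\ge e^{-o(n)}$. \epf

\section{Back to Balanced Directions}\label{sec:balanced}

Up to the order of the parameters, $\cS$ is the cone $\cS(\Z)$ of \cite{EI2}. On it Theorem \ref{thm:main} takes the following form.

\begin{corollary}\label{cor:balanced}
Let $\bp\in\cS$ and $s(\bj)=0$. Write $s=s(\ba)$ and $\ba+\bj=(a_0',a_1',a_2';b_1',b_2')$. Then $\Lambda(\bp)=D(\bp)$ and $|D(\bp)|\ge4$. On the set where $\cF(\ba)\ne0$ and $s\notin\Z_{\le0}$,
\begin{align*}
\frac{f(\ba+\bk)}{f(\ba)}-K_n\simeq{}&-(-1)^{s_1(\bj)}(2\pi)^{\frac32}\,\frac{R(\ba;\bk)}{f(\ba)^2}\cdot\frac{\vG(s)^2\prod_i\vG(a_i)}{\prod_{i,j}\vG(b_j-a_i)}\\
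&\times\frac{\prod_{i,j}(q_j-p_i)^{b_j'-a_i'-\frac12}}{s_2(\bp)^{2s-1}\prod_ip_i^{a_i'-\frac12}}\;D(\bp)^{-n}\,n^{\frac12-s}.
\end{align*}
\end{corollary}
\pf We may assume $p_2\le p_1\le p_0<q_1\le q_2$. Since $s(\bp)=0$, we have $0<q_1-p_2<p_1$ and $0<q_2-p_2<p_0$. Hence
\[
s_2(\bp)=p_0p_1-(q_1-p_2)(q_2-p_2)>0,
\]
and $\sqrt{G(\bp)}=s_2(\bp)$. The first two assertions follow from Lemmas \ref{lem:Lambda}(3) and \ref{lem:positive}.

The element of $S_5$ given by $g\ba=(b_2-a_2,\,b_1-a_2,\,s;\,s+a_1,\,s+a_0)$ takes $\bp$ to the reduced vector $(q_2-p_2,\,q_1-p_2,\,0;\,p_1,\,p_0)$, which is of type II. So $y=f$, and $\A$ is the set in the statement. The invariance of $\cF$ and \eqref{eq:asym} give
\[
f(\bc_n)=\frac{\vG(s)\,\vG(a_0'+np_0)\,\vG(a_1'+np_1)}{\vG(s+a_0'+np_0)\,\vG(s+a_1'+np_1)}\;{}_3F_2(g\bc_n)\simeq\vG(s)\,s_2(\bp)^{-s}\,n^{-2s}.
\]
By \eqref{eq:cov} we have $\Omega(g\bc_n)/\Omega(g\ba)=\Omega(\bc_n)/\Omega(\ba)$. Insert this into \eqref{eq:main1}, and apply Stirling's series to $W(\bc_n)$. \epf

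For the nonnegative seeds $\bk$ with $s(\bk)=0$ used in \cite{EI2}, one has $R(\ba;\bk)=-\rho(\ba;\bk)/\langle\ba;\bk\rangle_+$ in the notation of their Lemma 2.1. With $\bp=\bk$ and $\bj=2\bk$, Corollary \ref{cor:balanced} gives the formula of \cite[Theorem 3.2]{EI2}, with the same constant, for every $\bk\in\cS$. Example \ref{ex:twisted} does the same for their Theorem 3.3.

\section{Some Examples}\label{sec:examples}

\begin{example}\label{ex:twisted}
A twisted fraction of \cite{EI2} has a nonzero seed $\bk=(k_0,k_1,k_2;l_1,l_2)\in\Z_{\ge0}^5$ with $s(\bk)=0$ and $l_1\le l_2$. Its steps are $\bk,\sigma\bk,\sigma^2\bk,\bk,\dots$, where $\sigma$ permutes the $k_i$ cyclically. Thus $\bp=(p,p,p;3l_1,3l_2)$ with $p=l_1+l_2$. We have $s_2(\bp)=3(l_1^2-l_1l_2+l_2^2)>0$ and
\[
\Lambda(\bp)=\Big\{\frac{(-p)^p}{(2l_1-l_2)^{2l_1-l_2}(2l_2-l_1)^{2l_2-l_1}}\Big\}^3 .
\]
Theorem 3.3 of \cite{EI2} requires $l_2\le\frac{1+\sqrt3}2\,l_1$. The true threshold is $l_2=2l_1$.
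\begin{enumerate}
\item If $l_2<2l_1$, then $\bp\in\cS$. Corollary \ref{cor:balanced} with $\bj=\0,\ \bk,\ \bk+\sigma\bk$ extends their error formula to this whole range.
\item If $l_2=2l_1$, then $|\Lambda(\bp)|=1$, and Theorem \ref{thm:converse} rules out exponential convergence.
\item If $l_2>2l_1$, then $|\Lambda(\bp)|<1$, because $p+(l_2-2l_1)=2l_2-l_1$. The largest coordinate of $\dot\xi(\bp)$ is $\dot\xi_2$. The fraction converges exponentially to $y(\ba+\bk)/y(\ba)$, where rows (c) and (d) of Table \ref{tab:gen} give
\[
y(\ba)=e^{\pi\ri(b_2-a_0)}\frac{N(\ba)}{N(\tau\ba)}\,
f\begin{pmatrix}a_0,\quad a_0+1-b_1,\quad 1-s(\ba)\\ a_0+a_1+1-b_1,\quad a_0+a_2+1-b_1\end{pmatrix}.
\]
\end{enumerate}
For instance $(l_1,l_2)=(2,3)$ gives $\bp=(5,5,5;6,9)$ and $\Lambda(\bp)=-5^{15}/4^{12}$. This direction is excluded from both theorems of \cite{EI2}.
\end{example}

\begin{example}
The vector $\bp=(1,1,1;2,2)$ has $s(\bp)=1$ and is of type I. With $\varphi=(1+\sqrt5)/2$ we find $G=5$, $w_i=\varphi$, $v_j=\varphi^2/2$ and $\Lambda=-\varphi^{10}$. For $\bj=\0$ and every $\ba$ with $\cF(\ba)\ne0$, Theorem \ref{thm:main} gives
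\[
\frac{f(\ba+\bk)}{f(\ba)}-K_n\simeq(-1)^{n+1}\,4\pi^2\,\frac{R(\ba;\bk)\,N(\ba)}{f(\ba)^2\prod_{i,j}\vG(b_j-a_i)}\;\varphi^{\,2s_1(\ba)-4(b_1+b_2)+5-10n}.
\]
At $\ba=\bk=\bp$ we have $f(\ba)=\zeta(2)$, $f(\ba+\bk)=5-3\zeta(2)$ and $R(\ba;\bk)=5$. The error is then asymptotic to $(-1)^{n+1}20\pi^2\zeta(2)^{-2}\varphi^{-10n-5}$. This recovers the classical rate of Ap\'ery's approximations to $\zeta(2)$ \cite{Poorten}.
\end{example}

\begin{example}
The vector $\bp=(1,1,-1;2,2)$ is of type III, with $G=13$ and $\Lambda=15.4\ldots$. So \eqref{eq:cf} converges exponentially to $f(\ba+\bp)/f(\ba)$, although one parameter tends to $-\infty$. For $\bp=(-1,-1,-1;0,0)$ we have $G=-3$, and for generic $\ba$ there is no exponential convergence.
\end{example}

\end{document}
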